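# Classical Rotation in Immiscible Bose Gases beyond Mean-Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superfluid in a ring responds to rotation in quantised steps, and mean-field simulations have shown that these give way to rigid-body rotation when a two-component condensate phase separates. Here we prove that classical rotation emerges in the exact many-body ground state, at any density and interaction strength. For $N$ atoms in a ring of fixed cross-section in one, two or three dimensions, any fixed excess of the inter-component over the intra-component repulsion forces the angular momentum per atom to its classical value, up to corrections of order $N^{-1/2}$. For contact interactions in one dimension we also locate the crossover. Quantised plateaus survive for $0\le g_{12}/g-1\ll N^{-2}$, rotation is classical for $g_{12}/g-1\gg N^{-2}$, and the energy interpolates continuously, uniformly in $N$. This follows from a lower bound on the continuum Hamiltonian by a ferromagnetic spin chain, which holds at every coupling.

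---

The response to rotation is one of the sharpest tests of quantum coherence in a large system. A classical fluid in a ring acquires angular momentum in proportion to the rotation frequency. A superfluid does so in steps, because its circulation is restricted to $\oint\mathbf v\cdot d\mathbf r=2\pi\nu\hbar/m$ with integer $\nu$. Such currents have been observed in toroidal traps with one and two components [1].

Mixtures can escape this restriction, since components that separate along the ring no longer encircle its centre [2]. White, Hennessy and Busch [3] followed this change through the miscibility transition by solving the two-dimensional coupled Gross–Pitaevskii equations numerically. They found that the staircase turns continuously into the classical line and that the phase boundary rotates as a solid body.

Later studies have mapped out the mean-field states of ring-trapped mixtures in detail [4], but they all presuppose a condensate, which long thin rings need not have. Beyond mean-field theory, the rotational response has been computed for a few atoms by diagonalisation [5] and at infinite repulsion by Bethe ansatz [6]. The transition at $g_{12}=g$ has been studied by field theory [7], and the ferromagnetism at this point is known rigorously [8]. Mappings to spin chains are available in the strongly coupled or dilute limit [9]. We know of no proof of classical rotation for the many-body problem at finite coupling.

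In this work we give such a proof, for rings of finite width and arbitrary population ratios, and then determine the width of the crossover in one dimension. The link between disconnected wave functions and classical inertia goes back to Kohn and Leggett [10]. The main task here is to show that the exact, rotationally symmetric ground state has this structure.

The system consists of $N$ bosons of equal mass in two hyperfine states, $A$ and $B$, and we set $\hbar=2m=1$. The trap is either a circle of radius $R$ ($d=1$), or the ring obtained by revolving a fixed cross-section at distance $R$ about the $z$-axis. The cross-section is an interval ($d=2$) or a smooth bounded domain ($d=3$). It has hard walls and carries a fixed bounded potential $U$, for example the harmonic profile of Ref. [3]. With $s=R\theta$ the position along the ring and $L=2\pi R$, the Hamiltonian is

$$
H=\sum_i\left(-\nabla_i^2+U_i\right)+\sum_{i<j}v_{ij}+\Delta W,\qquad W=\sum_{i\in A,\,j\in B}w_{ij},\qquad 0\le\Delta\le1. \tag{1}
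$$

The pair potentials $v,w\ge0$ are radial, bounded, of finite range, and bounded below by a positive constant near the origin. For $d=1$ they may instead both be repulsive contact potentials.

We fix the density $N/L$, keep the fraction of each species above a fixed positive number, and take $N$ large. Positive constants $C$ and $\epsilon$ may change from line to line. They depend on these data, but not on $N$, on the rotation frequency or, unless stated, on $\Delta$.

For rotation frequency $\Omega$, let $\omega=mR^2\Omega/\hbar$. Let $E(\omega)$ be the ground-state energy of $H-\Omega\hat L_z$, and $J$ any eigenvalue of $\hat L_z$ in its ground space. Classical rotation means $J/N=\omega$. Let $K$ count the changes of species met when the atoms are listed by azimuthal angle.

Our first result is that, for every fixed $\Delta>0$ and $d=1,2,3$,

$$
\langle K\rangle\le C_\Delta,\qquad \left|\frac JN-\omega\right|\le C_\Delta\frac{1+|\omega|}{\sqrt N}\quad\text{for all }\omega, \tag{2}
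$$

where the average is taken in the non-rotating ground state. The gas therefore forms a bounded number of azimuthal domains, and no step of the staircase survives as $N\to\infty$.

Our second result concerns $d=1$ and $v=w=2c\,\delta(s)$ with any $c>0$, so that $g_{12}=(1+\Delta)g$. Put $\lambda=\Delta N^2$. There is an $\omega_*>0$, independent of $N$ and $\Delta$, such that

$$
|J/N-\nu|\le C\lambda\qquad\text{if }|\omega-\nu|\le\omega_*,\ \nu\in\mathbb Z, \tag{3}
$$

$$
|J/N-\omega|\le C\lambda^{-1/4}\qquad\text{for all }\omega. \tag{4}
$$

Moreover, the non-classical part of the energy, $\mathcal S=\omega^2+R^2[E(\omega)-E(0)]/N$, satisfies

$$
0\le\mathcal S\le C\lambda^{-1/2},\qquad|\mathcal S(\omega,\lambda)-\mathcal S(\omega,\lambda')|\le C|\lambda-\lambda'|. \tag{5}
$$

The crossover is therefore continuous on the scale $\Delta\sim N^{-2}$, and becomes abrupt at $g_{12}=g$ in the thermodynamic limit.

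To derive these statements, we divide all wave functions by the one-body ground state of each atom, whose energy we set to zero. Kinetic and trap energies then combine into $\sum_i\int|\nabla_i\psi|^2$, where integrals carry the one-body ground-state density, normalised to one per unit length. Every term in $H$ is now non-negative. By Hopf's lemma, the one-body ground state is comparable to the distance from the wall, uniformly in $R$. The Poincaré inequality and Rellich compactness thus hold uniformly on cells of fixed length.

Without rotation, the lowest state among all wave functions is unique and positive. It is therefore bosonic, and trial states need no symmetry. We call it $\Psi$, with energy $E$, and write $H_0,\Phi,E_0$ for the case $\Delta=0$. We will repeatedly use

$$
Q(\psi):=\langle\psi,(H-E)\psi\rangle=\int\Psi^2|\nabla(\psi/\Psi)|^2 \tag{6}
$$

and its analogue for other positive ground states. We write $N_I$ for the number of atoms in an arc $I$, and $\Theta(t)=\min\{1,\max\{t,0\}\}$.

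We first show that atoms cannot pile up locally. Let $H'$ be $H_0$ or $H_0-N_{I_0}$, where $I_0$ is an arc of fixed length, and let $\Phi'$ and $E'$ be its ground state and energy. Adding one atom in the constant state to the ground state of $N-1$ atoms costs at most $C$. Splitting off the energy $h_i$ of atom $i$, which consists of its kinetic energy and $\sum_{k\ne i}v_{ik}$, therefore gives

$$
h_i\le H'-E'+C. \tag{7}
$$

Let $\eta$ be a Lipschitz cut-off that equals one on an arc $I$ of fixed length and vanishes outside its enlargement $I^+$ by one unit on each side. Applying (7) to $\eta(s_i)\eta(s_j)\Phi'$ and summing over $i\neq j$ yields

$$
\int(N_I-1)\sum_{i:\,s_i\in I}\Big(|\nabla_i\Phi'|^2+\sum_{k\ne i}v_{ik}\Phi'^2\Big)\le C\langle N_{I^+}^2\rangle_{\Phi'}. \tag{8}
$$

Now $k$ atoms in a cell of unit length with free ends have energy at least $\epsilon k^2-C$. For bounded $v$ this follows by counting close pairs. For contact interactions, cut the cell into $\lfloor k/2\rfloor$ equal pieces. At least $k/4$ disjoint pairs then share a piece, and by scaling each costs at least $\epsilon k$.

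With $M_p=\sup_{|I|=1}\langle N_I^p\rangle_{\Phi'}$, Eq. (8) thus gives $M_3\le C(1+M_2)$. Hölder's inequality then shows that

$$
\langle N_I^3\rangle_{\Phi'}\le C \tag{9}
$$

for every arc of fixed length. We conclude that

$$
N_{I_0}\le H_0-E_0+C,\qquad E_0\ge\epsilon N. \tag{10}
$$

The first bound holds because $E'\ge E_0-\langle N_{I_0}\rangle_{\Phi'}$. For the second, cut the ring into $\lfloor N/2\rfloor$ equal cells and note that each of at least $N/4$ disjoint pairs sharing a cell costs a fixed energy.

Next we show that separating the species is cheap,

$$
E-E_0\le C\sqrt\Delta. \tag{11}
$$

Consider cyclic words $\sigma$ of $N$ letters with the prescribed numbers of $A$ and $B$. Let $\tau_j$ swap the letters at places $j$ and $j+1$, and put $\mathcal D(f)=\sum_j\|f-\tau_jf\|^2$ for functions of $\sigma$. In analogy with the kink states of the XXZ chain [11], take a normalised $f\geq0$ with

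$$
f^2\propto\exp\Big(-\gamma\sum_{j:\,\sigma_j=A}|j|\Big),\qquad 0<\gamma\le1,
$$

where $|j|$ is the cyclic distance from place $0$.

Let $P_j$ be the probability that $\sigma_j=A$. Comparing a word with its swap shows that $P_j$ decreases with $|j|$, and that $\Pr(\sigma_j\ne\sigma_{j+1})=|P_j-P_{j+1}|\coth(\gamma/2)$ whenever $|j|\ne|j+1|$. Summing gives $\langle K\rangle_f\le C/\gamma$, and hence $\mathcal D(f)\le C\gamma^2\langle K\rangle_f\le C\gamma$. We replace $f^2$ by its average over cyclic shifts, which by convexity preserves both bounds.

To transfer this state to the continuum, shift each $s_i$ by an independent random amount with density $\phi^2$, where $\phi$ is smooth and supported in $[-1,1]$. For each assignment $\sigma$ of species to the atoms, let $F_\sigma^2$ be the mean of $f^2$ on the word read off from the shifted positions. Then $\sum_\sigma F_\sigma^2=1$ at every configuration.

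Write $f_t$ for the value of $f$ when atom $i$ is shifted by $t$, $\bar f=\int\phi^2f_t\,dt$, and $\mathbb E$ for the mean over the other shifts. Since $\int\phi\phi'=0$, the Cauchy–Schwarz inequality gives

$$
F_\sigma\partial_{s_i}F_\sigma=-\mathbb E\!\int\!\phi\phi'(f_t^2-\bar f^2)\,dt,\qquad|\partial_{s_i}F_\sigma|^2\le4\,\mathbb E\!\int\!\phi'^2(f_t-\bar f)^2dt .
$$

Let $n_i$ count the atoms within a sufficiently large fixed distance of $s_i$. Varying $t$ changes the word by at most $n_i$ neighbour swaps, so $\sum_\sigma|\partial_{s_i}F_\sigma|^2\le Cn_i^2\mathcal D(f)/N$. Likewise, an atom that interacts with atom $i$ belongs to the other species with probability at most $n_i\langle K\rangle_f/N$.

Each $F_\sigma\Phi$ is a trial state for a relabelled copy of $H$. Summing over $\sigma$ gives

$$
E-E_0\le\frac CN\Big\langle\gamma\sum_in_i^2+\frac\Delta\gamma\sum_{i\ne j}w_{ij}n_i\Big\rangle_\Phi\le C\Big(\gamma+\frac\Delta\gamma\Big).
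$$

Here we used (9), and also (8) for contact potentials. The choice $\gamma=\sqrt\Delta$ proves (11).

Because $H\ge H_0$, it follows that

$$
h_i\le H-E+C,\qquad N_I\le H-E+C,\qquad\Delta\langle W\rangle_\Psi\le C. \tag{12}
$$

In particular, the derivation of (9) also applies to $\Psi$.

We now fix $\Delta>0$, allow constants to depend on it, and prove $\langle K\rangle\le C$. The difficulty is that a change of species could avoid the cost $W$ by hiding in an empty stretch of the ring.

Empty stretches, however, cost energy. Suppose a normalised $\psi$ has no atoms in $|s|<\ell$. For $\ell\ge Ck$ we can place $k$ further atoms there, out of range of all others, at a cost $Ck^3/\ell^2$. Since $v\ge0$, the energy per atom $E_0/N$ increases with $N$ at fixed $L$. Hence $\langle H\rangle_\psi\ge E_0+\epsilon k-Ck^3/\ell^2$. Taking first $k$ and then $\ell$ large, we obtain $Q(\psi)\ge\|\psi\|^2$ for all such states.

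Let $a_\pm$ and $b_\pm$ be the distances from $s=0$ to the nearest $A$ and $B$ atoms in the forward and backward directions. The Lipschitz function

$$
\chi=\Theta\Big(\frac{a_-}\ell-1\Big)\,\Theta\Big(4-\frac{a_-}\ell\Big)\,\Theta\Big(\frac{b_+}\ell-1\Big)\,\Theta(b_--a_-)\,\Theta(a_+-b_+)
$$

vanishes unless the origin lies in a gap from an $A$ atom to a $B$ atom, further than $\ell$ from both. By (6), therefore, $\langle\chi^2\rangle\le\langle|\nabla\chi|^2\rangle$.

Call an $A$-to-$B$ gap *clean* if it is longer than $5\ell$, with no $B$ atom within unit distance behind it and no $A$ atom within unit distance beyond it. Let $K_c$ be the mean number of clean gaps, and $p$ the probability that a given arc of length $6\ell$ contains both species.

Any other $A$-to-$B$ gap longer than $2\ell$ touches an $A$–$B$ pair at distance at most $5\ell$. An arc of length $6\ell$ meets at most five such gaps, so their mean number is at most $5Lp/\ell$. Averaging over the position of the origin now gives

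$$
\ell K_c\le L\langle\chi^2\rangle\le L\langle|\nabla\chi|^2\rangle\le CK_c/\ell+CLp,
$$

with $C$ independent of $\ell$. We fix $\ell$ large and obtain $K_c\le CLp$. By reflection symmetry, the mean number of all species changes across gaps longer than $5\ell$ is at most $CLp$. Consequently, *any* arc of fixed length contains both species with probability at most $Cp$.

Choose concentric arcs $I_1\subset\dots\subset I_5$ of fixed lengths with $|I_1|=6\ell$, each extending beyond the previous one by more than the interaction range. Let $0\le\eta_k\le1$ be a Lipschitz cut-off equal to one on $I_k$ and zero outside $I_{k+1}$. The function $\chi_1=\max_{i\in A}\eta_1(s_i)\max_{j\in B}\eta_1(s_j)$ satisfies $\|\chi_1\Psi\|^2+Q(\chi_1\Psi)\le Cp$. By (12),

$$
\big\langle N_{I_5}\,\mathbf 1[I_1\text{ contains both species}]\big\rangle\le Cp. \tag{13}
$$

This controls the changes across short gaps as well, so $\langle K\rangle\le CLp$.

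It remains to show that $Lp\le C\langle W\rangle$, which is a Harnack-type estimate. By (13) there is a fixed $n_*$ such that, with probability at least $p/2$, the arc $I_1$ contains both species and $N_{I_5}\le n_*$. For $i\in A$ and $j\in B$ put

$$
\psi_{ij}=\eta_1(s_i)\eta_1(s_j)\,\Theta\Big(n_*+1-\sum_k\eta_4(s_k)^2\Big)\Psi .
$$

Then $\sum_{ij}\|\psi_{ij}\|^2\ge p/2$ and $\sum_{ij}Q(\psi_{ij})\le Cp$. By symmetry, each $\psi=\psi_{ij}$ obeys $Q(\psi)\le C\|\psi\|^2$.

Let $X$ denote the coordinates of the other atoms, and define

$$
\rho(X)=\int\psi^2dx_idx_j,\qquad\tilde\psi=\eta_2(s_i)\eta_2(s_j)\sqrt{\rho(X)}.
$$

By convexity of the kinetic energy, the other atoms have no more energy per unit norm in $\tilde\psi$ than in $\psi$. At most $n_*+1$ of them are within range of atoms $i$ and $j$. Hence $Q(\tilde\psi)\le C\|\psi\|^2$. On the two-atom cell $\mathcal C=\{s_i,s_j\in I_2\}$, Eqs. (6) and (12) now give

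$$
\int dX\,\rho\int_{\mathcal C}|\nabla_{ij}\log\Psi|^2\le C\|\psi\|^2,\qquad\int|\nabla_{ij}\psi|^2\le C\|\psi\|^2 .
$$

Put $G_0=\psi/\sqrt\rho$ and $G=\Psi/\sqrt\rho\ge G_0$. For a set of $X$ carrying at least half of $\rho$, we therefore have

$$
\int_{\mathcal C}G_0^2=1,\qquad\int_{\mathcal C}\big(|\nabla G_0|^2+|\nabla\log G|^2\big)\le C.
$$

By Rellich compactness, $G\ge G_0\ge\epsilon$ on a subset of $\mathcal C$ of measure at least $\epsilon$. The Poincaré inequality then bounds the negative part of $\log G$ in $H^1(\mathcal C)$. Its average with weight $w_{ij}$ is thus bounded, by the trace theorem in the contact case. Jensen's inequality gives $\int_{\mathcal C}w_{ij}G^2\ge\epsilon$.

Multiplying by $\rho$, integrating over $X$ and summing over pairs shows that the part of $\langle W\rangle$ located in $I_2$ is at least $\epsilon p$. Rotational symmetry and (12) yield $\langle K\rangle\le CLp\le C\langle W\rangle\le C$, which is the first claim in (2).

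To pass from phase separation to classical rotation, we allow the domain walls to be $\xi$ atoms wide. Suppose that, for an integer $\xi\ge1$, the word read off in the state $\Psi$ satisfies

$$
\sum_j\Pr(\sigma_j\ne\sigma_{j+t})\le C\xi\qquad\text{for }1\le t\le\xi,\ t<N. \tag{14}
$$

The constants in the following argument depend on $\Delta$ only through the one in (14).

Pick an atom at random and consider the string of $\alpha N$ atoms that starts with it. Every $\xi$th letter agrees with the first, except with probability $C\alpha$. The mean number of letters that differ from the preceding one of these is at most $C\alpha\xi$. Hence, except with probability $C\alpha$, the string contains at most $\xi$ atoms of the other species.

Now divide the ring into $1/\beta$ equal arcs. By (9) for $\Psi$, the probability that one of them holds more than $\alpha N/3$ atoms is at most $C\beta/\alpha^2$. Otherwise every such string covers a whole arc.

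Two independently chosen atoms are of species $B$ and $A$, respectively, with probability bounded below. We fix $\alpha$ and then $\beta$ small, and select the most likely pair of arcs. This gives fixed arcs $I_A$ and $I_B$ of length $\beta L$ such that, with probability at least $\epsilon$, $I_A$ contains at most $\xi$ atoms of species $A$ and $I_B$ at most $\xi$ atoms of species $B$.

These arcs act as weak links across which the phase can slip. Let $\eta_A$ equal one on the middle third of $I_A$, vanish outside $I_A$ and have slope at most $C/L$, and define $\eta_B$ likewise. Put

$$
Y=\sum_{i\in A}\eta_A(s_i)^2+\sum_{j\in B}\eta_B(s_j)^2,\qquad\psi\propto\Theta\big(2-\sqrt{Y/2\xi}\big)\Psi .
$$

Since $|\nabla\sqrt Y|\le C/L$, the normalised state has $Q(\psi)\le C/L^2$, and $Y\le8\xi$ on its support.

For each species, choose a single-valued phase factor $e^{iS(\theta)}$ with $S'=\omega$ outside the corresponding middle third and $|S'-\omega|\le C$ inside it. Then $\sum_i(S_i'-\omega)^2\le C\xi$ on the support of $\psi$. The bosonic trial state $\psi\,e^{i\sum_iS_i}$ has rotating-frame energy

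$$
E+Q(\psi)+\sum_i\big\langle S_i'^2/r_i^2-2\omega S_i'/R^2\big\rangle_\psi ,
$$

where $r_i=R\,[1+O(1/N)]$ is the distance from the axis. Therefore

$$
E(\omega)\le E-\frac{N\omega^2}{R^2}+C\,\frac{\xi+\omega^2}{R^2}. \tag{15}
$$

Conversely, in a state of angular momentum $J$ the angular derivatives of the phase add up to $J$. The phase then contributes at least $J^2/(Nr_{\max}^2)$ to the kinetic energy, while the modulus has energy at least $E$. Thus

$$
E(\omega)\ge E+\frac{J^2}{Nr_{\max}^2}-\frac{2\omega J}{R^2},\qquad\text{and so}\qquad\Big(\frac JN-\omega\Big)^2\le C\,\frac{\xi+\omega^2}N. \tag{16}
$$

For $d=1$ all $r_i$ equal $R$, and the error terms in $\omega^2$ are absent from (15) and (16). The bound $\langle K\rangle\le C_\Delta$ is (14) with $\xi=1$, so the proof of (2) is complete.

We turn to the crossover, for $d=1$ and $v=w=2c\,\delta$. Order the atoms as $s_1\le\dots\le s_N\le s_{N+1}=s_1+L$, modulo a common shift by $L$, and let $y_j=s_{j+1}-s_j$ and $\boldsymbol\alpha_j=\nabla y_j$. Note that $\boldsymbol\alpha_j^2=2$ and $\boldsymbol\alpha_j\cdot\boldsymbol\alpha_k\le0$ for $j\ne k$.

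A state is now a family $\psi_\sigma$ with $\psi_{\tau_j\sigma}=\psi_\sigma$ on the face $y_j=0$, invariant under joint cyclic relabelling of positions and letters. Writing $\int_j$ for the integral over that face with measure $\delta(y_j)\,d^Ns$, its energy above $E_0$ is

$$
\sum_\sigma\Big[q(\psi_\sigma)+c\Delta\!\!\sum_{j:\,\sigma_j\ne\sigma_{j+1}}\!\int_j|\psi_\sigma|^2\Big],\qquad q(\psi)=\int\Phi^2|\nabla(\psi/\Phi)|^2 . \tag{17}
$$

Here $\Phi$ is the Lieb–Liniger ground state [12]. On the closed ordered region it is a strictly positive finite sum of plane waves, with $\boldsymbol\alpha_j\cdot\nabla\Phi=c\Phi$ on face $j$. We will show that every normalised state obeys

$$
\langle H\rangle-E_0\ge\epsilon\big[\mathcal D(\psi)+\Delta\langle K\rangle_\psi\big], \tag{18}
$$

where the swaps in $\mathcal D$ act on the letters only. The right-hand side is the energy of a ferromagnetic XXZ chain.

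The key is that the contact condition extends to an inequality everywhere,

$$
\boldsymbol\alpha_j\cdot\nabla\log\Phi\le c . \tag{19}
$$

To see this, put $\mathbf p=\nabla\log\Phi$ and $\mathbf z=\mathbf p-\pi(\mathbf p)$, where $\pi$ is the nearest-point projection onto the convex set $\{\boldsymbol\alpha_j\cdot\mathbf p\le c\text{ for all }j\}$. Then $\mathbf z=\sum_jt_j\boldsymbol\alpha_j$ with $t_j\ge0$, and $t_j=0$ unless $\boldsymbol\alpha_j\cdot\pi(\mathbf p)=c$.

On face $k$ we have $\boldsymbol\alpha_k\cdot\mathbf z=c-\boldsymbol\alpha_k\cdot\pi(\mathbf p)\ge0$. Strict inequality would force $t_k=0$ and hence $\boldsymbol\alpha_k\cdot\mathbf z\le0$, so $\boldsymbol\alpha_k\cdot\mathbf z=0$ there. Also, $(\boldsymbol\alpha_k\cdot\nabla)\mathbf p=\nabla(\boldsymbol\alpha_k\cdot\mathbf p)$ is parallel to $\boldsymbol\alpha_k$ on that face, because $\boldsymbol\alpha_k\cdot\mathbf p$ is constant along it.

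The eigenvalue equation gives $\nabla\cdot(\Phi^2\nabla p_a)=0$ for each component. Multiplying by $z_a$ and summing, we can therefore integrate by parts without boundary terms:

$$
0=\sum_b\int\Phi^2\,\partial_b\mathbf z\cdot\partial_b\mathbf p\ge\sum_b\int\Phi^2|\partial_b\mathbf z|^2 .
$$

The inequality uses the monotonicity of $\pi$. Thus $\mathbf z$ is constant. It is orthogonal to all $\boldsymbol\alpha_k$ and lies in their span, so it vanishes, which proves (19).

We use (19) to show that, for any set $\mathcal B$ of faces and any normalised scalar function $\psi$,

$$
\mathcal E:=q(\psi)+c\sum_{j\in\mathcal B}\int_j|\psi|^2\ge\epsilon|\mathcal B|. \tag{20}
$$

Apply the divergence theorem to $V\boldsymbol\alpha_j|\psi|^2$ with $V=ce^{-2cy_j}$. The faces $k\ne j$ contribute non-negatively, so the integral of the divergence is at least $-2c\int_j|\psi|^2$. By (19), with $F=\psi/\Phi$, the divergence itself is at most

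$$
(2V'+2cV+V^2)|\psi|^2+\Phi^2|\boldsymbol\alpha_j\cdot\nabla F|^2\le-cV|\psi|^2+\Phi^2|\boldsymbol\alpha_j\cdot\nabla F|^2 .
$$

Since $\sum_j|\boldsymbol\alpha_j\cdot\nabla F|^2\le4|\nabla F|^2$, summation gives

$$
c^2\sum_{j\in\mathcal B}\langle e^{-2cy_j}\rangle_\psi\le4\mathcal E. \tag{21}
$$

To control large gaps, localise each $y_j$ with $j\in\mathcal B$ to intervals $[m_j,m_j+2]$, $m_j=0,1,\dots$, using a smooth quadratic partition of unity. By the IMS localisation formula this costs at most $C|\mathcal B|$. After the shift $y_j\to y_j-m_j$, each piece is a trial state on a ring of length $L'=L-\sum m_j$, and it vanishes on the new faces with $m_j\ge1$. By scaling, its energy per unit norm is at least $E_0L/L'\ge E_0(1+\sum m_j/L)$. Hence

$$
\frac{E_0}L\sum_{j\in\mathcal B}\langle y_j-2\rangle_\psi\le q(\psi)+C|\mathcal B| .
$$

If $\mathcal E\le|\mathcal B|$, then (10) shows that the mean of $\langle y_j\rangle$ over $\mathcal B$ is bounded. Jensen's inequality in (21) then gives (20).

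Applying (20) to each $\psi_\sigma$, with $\mathcal B$ the set of its species changes, shows that (17) is at least $\epsilon\Delta\langle K\rangle$. For the exchange term, split the swaps into three families of disjoint swaps, and expand the state in a joint eigenbasis of one family. A component that is odd under the swaps in $\mathcal B$ vanishes on the corresponding faces, so (20) bounds its $q$ below by $\epsilon|\mathcal B|$ times its squared norm. Its contribution to $\mathcal D$ from this family is $4|\mathcal B|$ times its squared norm. Adding the three families gives

$$
\sum_\sigma q(\psi_\sigma)\ge\epsilon\,\mathcal D(\psi). \tag{22}
$$

This proves (18). Cyclic invariance was not used.

For the ground state, (11) and (18) give $\mathcal D(\Psi)\le C\Delta^{1/2}$ and $\langle K\rangle\le C\Delta^{-1/2}$. The letter at place $j+t$ can be brought to place $j+1$ by $t-1$ swaps. The triangle inequality and cyclic invariance therefore give

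$$
\sum_j\Pr(\sigma_j\ne\sigma_{j+t})\le2\langle K\rangle+2t^2\mathcal D(\Psi).
$$

Thus (14) holds with $\xi=\lceil\Delta^{-1/2}\rceil$ and a constant independent of $\Delta$. Since $\xi/N\le2\lambda^{-1/2}$, Eqs. (15) and (16) prove (4) and the first part of (5).

For the second part, $E(\omega)+N\omega^2/R^2$ is the lowest eigenvalue of $\sum_i(-i\partial_i-\omega/R)^2+\sum v_{ij}+\Delta W$. This eigenvalue is at most $CN$, and $0\le W\le\sum v_{ij}$. Its slope in $\Delta$ therefore lies between $0$ and $CN$, which gives the stated Lipschitz bound.

To show that quantisation survives for small $\lambda$, we need the cost of a non-integer $J/N$. This angular momentum can be carried either by the density or by the pattern of species, and we bound both costs.

For the density we use the Bethe equations [12],

$$
Lk_j+\sum_l2\arctan\frac{k_j-k_l}c=2\pi\mathcal I_j,\qquad k_1<\dots<k_N,
$$

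whose solutions give a complete set of one-component eigenstates [13]. The differences $\mathcal I_{j+1}-\mathcal I_j$ are positive integers, and they all equal one precisely for the ground state and its boosts. The energy without the centre-of-mass part is $N^{-1}\sum_{j<l}(k_l-k_j)^2$.

In terms of $u_j=k_{j+1}-k_j$, consecutive equations differ by

$$
\Gamma_j(u):=Lu_j+\sum_l\int_{k_j}^{k_{j+1}}\frac{2c\,dk}{c^2+(k-k_l)^2}=2\pi(\mathcal I_{j+1}-\mathcal I_j).
$$

The function $\Gamma_j$ is non-increasing in each $u_l$ with $l\neq j$, and $0\le\partial\Gamma_j/\partial u_j\le L_*:=L+2N/c$. The sum $\sum_j\Gamma_j$ is strictly increasing in every $u_l$.

Let $u^0$ be the ground-state solution, $u$ any solution, and $\bar u=\max(u,u^0)$ componentwise. If $\bar u_j=u_j$, then $\Gamma_j(\bar u)\le\Gamma_j(u)$. Otherwise $\Gamma_j(\bar u)\le\Gamma_j(u^0)=2\pi\le\Gamma_j(u)$. Summing over $j$ forces $\bar u=u$, so $u_j\ge u_j^0\ge2\pi/L_*$ for all $j$.

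If $\mathcal I_{b+1}-\mathcal I_b\ge2$ for some $b$, the same properties give $u_b\ge u_b^0+2\pi/L_*$. The internal energy then exceeds $E_0$ by at least

$$
\frac2N\Big(\frac{2\pi}{L_*}\Big)^2\sum_{j\le b<l}(l-j)=b(N-b)\Big(\frac{2\pi}{L_*}\Big)^2\ge\frac\epsilon N. \tag{23}
$$

Every eigenfunction of $q$ depending only on the gaps can be chosen as an eigenfunction of their cyclic shift. Multiplied by a suitable centre-of-mass plane wave, it becomes a Lieb–Liniger eigenstate. Hence (23) bounds the spectral gap of $q$ on such functions.

For the pattern of species, let $T=\tau_1\cdots\tau_{N-1}$ be the cyclic shift of words, and put $e_j=\|f-\tau_jf\|$ and $f_j=\tau_{j-1}\cdots\tau_1f$. Telescoping, with $\|f_j-f\|\le\sum_{l<j}e_l$, gives

$$
|\langle f,(1-T)f\rangle|=\frac12\Big|\sum_j\big\langle(1-\tau_j)f_j,(1-\tau_j)f\big\rangle\Big|\le\frac12\Big(\sum_je_j\Big)^2\le\frac N2\mathcal D(f). \tag{24}
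$$

Now write a normalised state of angular momentum $J$ as $e^{iJ\sum_js_j/NR}\psi_\sigma$, where $\psi_\sigma$ depends only on the gaps. Its energy is at least $E_0+J^2/NR^2+\bar q$, with $\bar q=\sum_\sigma q(\psi_\sigma)$.

The projection $f(\sigma)=\langle\Phi,\psi_\sigma\rangle$ satisfies $Tf=e^{\pm2\pi iJ/N}f$, because $\Phi$ is cyclically invariant. Equation (23) gives $1-\|f\|^2\le CN\bar q$, while (22) gives $\mathcal D(f)\le\mathcal D(\psi)\le C\bar q$. So either $\bar q\ge\epsilon/N$, or $\|f\|^2\ge1/2$ and (24) gives $\bar q\ge\epsilon|\sin(\pi J/N)|/N$. In both cases

$$
\langle H\rangle\ge E_0+\frac N{R^2}\Big[\Big(\frac JN\Big)^2+\kappa\,\mathrm{dist}\Big(\frac JN,\mathbb Z\Big)\Big], \tag{25}
$$

for some $0<\kappa\le1/2$ independent of $N$ and $\Delta$.

Finally, compare the rotating ground state with the trial state $\Phi\,e^{i\nu\sum_j\theta_j}$, for which $\Delta\langle W\rangle\le\Delta E_0\le C\Delta N$. With $t=J/N-\nu$ this gives

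$$
t^2-2(\omega-\nu)t+\kappa\,\mathrm{dist}(t,\mathbb Z)\le C\lambda .
$$

Since $t^2+\kappa\,\mathrm{dist}(t,\mathbb Z)\ge\kappa|t|$, Eq. (3) follows with $\omega_*=\kappa/4$.

In conclusion, we have shown that the classical rotation found numerically in Ref. [3] is a property of the exact many-body ground state, and requires neither weak interactions nor a condensate. In a long ring of fixed cross-section, any excess inter-component repulsion produces a bounded number of domains, and each species then blocks the superflow of the other. In one dimension the quantised plateaus disappear when the wall width $\xi\sim\Delta^{-1/2}$, counted in atoms, falls below $N$, at every coupling strength.

Our bounds concern the total angular momentum, so they do not resolve the local radial flow of Ref. [3]. They also leave open the miscible side $\Delta<0$, the shape of the crossover at intermediate $\lambda$, and whether the error $N^{-1/2}$ can be reduced.

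---

[1] A. Ramanathan *et al.*, Phys. Rev. Lett. **106**, 130401 (2011); S. Beattie, S. Moulder, R. J. Fletcher and Z. Hadzibabic, Phys. Rev. Lett. **110**, 025301 (2013).

[2] T. Shimodaira, T. Kishimoto and H. Saito, Phys. Rev. A **82**, 013647 (2010).

[3] A. White, T. Hennessy and Th. Busch, Phys. Rev. A **93**, 033601 (2016), arXiv:1509.01911.

[4] Z. Chen, Y. Li, N. P. Proukakis and B. A. Malomed, arXiv:1905.04584; *Phase separation in a mixture of trapped charged Bose–Einstein condensates*, arXiv:2005.08055; H. Tang, G.-H. Huang, S. Zhang, Z. Wu and E. Zaremba, arXiv:2512.16756.

[5] A. Roussou *et al.*, arXiv:1710.11441.

[6] G. Pecci, G. Aupetit-Diallo, M. Albert, P. Vignolo and A. Minguzzi, arXiv:2211.16194.

[7] A. K. Kolezhuk, Phys. Rev. A **81**, 013601 (2010); S. Takayoshi, M. Sato and S. Furukawa, Phys. Rev. A **81**, 053606 (2010).

[8] E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. **89**, 220403 (2002).

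[9] F. Deuretzbacher *et al.*, Phys. Rev. A **90**, 013611 (2014); A. G. Volosniev *et al.*, Nat. Commun. **5**, 5300 (2014); J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2509.00536.

[10] W. Kohn, Phys. Rev. **133**, A171 (1964); A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[11] F. C. Alcaraz, S. R. Salinas and W. F. Wreszinski, Phys. Rev. Lett. **75**, 930 (1995); B. Nachtergaele and S. Starr, Commun. Math. Phys. **218**, 569 (2001).

[12] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[13] T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).
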